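\documentclass[oneside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The mean field limit of quantum systems\\ with scaling critical interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the time dependent Hartree equation in three dimensions for all pair potentials in $L^{3/2}+L^\infty$, and for small inverse square potentials, with the optimal error $1/N$. The bound holds both for the fraction of particles outside the condensate and in trace norm. So far this rate was known for locally square integrable potentials. The initial data are arbitrary $L^2$ functions and the constants do not depend on them. For untrapped particles and potentials which are small in weak $L^{3/2}$ the bounds are uniform in time. Such a data independent estimate fails in $L^p+L^\infty$ for every $p<3/2$. The proof compares the system with one from which a particle has been removed, and rests on a many body Strichartz estimate which is uniform in $N$.
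\end{abstract}

\section{Introduction}

Weakly interacting bosons which start in a condensate are expected to stay in one, with a condensate wave function that obeys the Hartree equation. Proofs go back to Hepp \cite{hepp} and Spohn \cite{spohn}. The Coulomb interaction was treated in \cite{EY}, and in \cite{FKS} by means of Kato smoothing. Rodnianski and Schlein \cite{RS} obtained the rate $N^{-1/2}$ in trace norm.

Pickl \cite{pickl} proposed to count the particles outside the condensate. He showed that their fraction stays of order $1/N$ if the pair potential $v$ lies in $L^{2r}$, $r\geq1$, and the Hartree solution is controlled in $L^{2r/(r-1)}$. Knowles and Pickl \cite{KP} extended this to $v\in L^2+L^\infty$. The rate $1/N$ in trace norm was proved in \cite{ES} for a class of bounded potentials and in \cite{CLS} for the Coulomb potential. Chen, Lee and Lee \cite{CLL} reached $v\in L^2+L^\infty$, for product states in $H^1$. Bounds uniform in time for regular, decaying data are given in \cite{lee,DL}.

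All these estimates need $v\in L^2_{\rm loc}$, which for $|x|^{-\gamma}$ means $\gamma<3/2$. For stronger singularities the known results use the energy. Theorem 4.1 of \cite{KP} covers $v\in L^p+L^\infty$ with $p>6/5$. It assumes a regular Hartree solution and convergence of the energy per particle, and its rate is slower than $1/N$ and deteriorates with the singularity. Liard \cite{liard} treats form bounded potentials and data of bounded energy per particle, without a rate. In classical mechanics the corresponding $L^2$ barrier was recently passed in \cite{NN}.

We consider symmetric solutions of
\begin{equation}\label{schroe}
i\partial_t\Psi_N^t=H_N\Psi_N^t,\qquad
H_N=\sum_{j=1}^N\big(-\Delta_j+A^t(x_j)\big)+\frac1N\sum_{i<j}v(x_i-x_j)
\end{equation}
in $L^2(\R^{3N})$, where $v$ is real and even and $A^t$ is a real external potential. We compare them with solutions of
\begin{equation}\label{hartree}
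i\partial_t\phi^t=h^t\phi^t,\qquad h^t=-\Delta+A^t+V^t,\qquad V^t=v\star|\phi^t|^2 .
\end{equation}
Theorem \ref{main} gives the rate $1/N$, for the counting functional and in trace norm, for every $v\in L^{3/2}+L^\infty$. This includes $c|x|^{-\gamma}$ for all $0<\gamma<2$ and all real $c$. The case $\gamma=2$ is included for small $|c|$. There is no condition on the energy of $\Psi_N^0$ or on the regularity of $\phi^0$. The exponent $3/2$ is the one for which $v$ scales like the Laplacian, and Proposition \ref{sharp} shows that it is the limit for a statement of this kind.

The method uses dispersion. Traps may grow quadratically and depend on time, but we do not allow the general one particle Hamiltonians of \cite{pickl,KP}. We also do not improve the energy dependent bounds of \cite{KP} for large inverse square potentials or for $\gamma>2$.

\section{The strategy}

We write $\|\cdot\|$ for the $L^2$ norm in any number of variables and often drop the time. We abbreviate $v_{ij}=v(x_i-x_j)$ and $V_i=V(x_i)$.

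\begin{definition}
Let $\|\phi\|=1$, $p=|\phi\ra\la\phi|$ and $q=1-p$. Let $p_j,q_j$ be these projectors acting on $x_j$. For a symmetric $\Psi$, not necessarily normalized, let $\mu_1^\Psi$ be the partial trace of $|\Psi\ra\la\Psi|$ over all particles but one, and put
$$\alpha(\Psi,\phi)=\|q_1\Psi\|^2,\qquad \beta(\Psi,\phi)=\|q\,\mu_1^\Psi\phi\| .$$
\end{definition}

Here $\alpha$ is the counting functional of \cite{pickl}, with the choice $n(k)=k/N$ made in the main theorem there.

\subsection{Control of $\alpha$}

We do not differentiate $\alpha$. Instead we take the first particle out of the system, in the spirit of the cavity method \cite{MPV}. Write $p_1\Psi_N^0=\phi^0\otimes\chi^0$, evolve $\chi$ with the Hamiltonian of the remaining particles, and put $R=\Psi_N-\phi\otimes\chi$. Then $\alpha\leq\|R\|^2$ and
$$(i\partial_t-H_N)R=\Big(\frac1N\sum_{j\geq2}v_{1j}-V_1\Big)\phi\otimes\chi .$$
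For $v\notin L^2_{\rm loc}$ the right hand side is in general not in $L^2$. Two ingredients deal with this.

The first is a Strichartz estimate for $H_N$ which is uniform in $N$ (Lemma \ref{strichartz}). Estimates of this type go back to Iorio and O'Carroll \cite{IO}; see also Yajima \cite{yajima} and Hong \cite{hong}. These works treat the whole interaction as a perturbation of the free motion, and the whole interaction is of order $N$. We switch off only the interactions of the one or two particles being observed. These are of order one, and the motion of the other particles commutes out of the dispersive estimate.

The second is a corrector which absorbs the creation of pairs out of the condensate (Lemma \ref{corrector}). Two particle correctors are familiar from \cite{GMM,picklGP}.

\subsection{The reduced density matrix}

The trace distance is controlled by $\alpha$ and $\beta$ without loss of a square root.

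\begin{lemma}\label{trace}
Let $d=\Tr\big|\mu_1^\Psi-\|\Psi\|^2p\big|$. Then $\max\{\alpha,\beta\}\leq d\leq2\alpha+2\beta$.
\end{lemma}

\begin{proof}
With $\mu=\mu_1^\Psi$ we have $\mu-\|\Psi\|^2p=-\alpha p+q\mu q+q\mu p+p\mu q$. The four blocks have trace norms $\alpha,\alpha,\beta,\beta$.
\end{proof}

\subsection{Counting}

Symmetry lets us trade a factor $q_i$ for a counting operator, as in \cite{pickl,KP}. For a set $J$ of particles let
$$\nu_J=\frac{1+\sum_{l\in J}q_l}{1+|J|}.$$
Its eigenvalues lie in $(0,1]$.

\begin{lemma}\label{count}
Let $i\neq j$ be particles outside $J$.
\begin{enumerate}
\item[(a)] If $\Xi$ is symmetric in $J\cup\{i\}$, then $\|\nu_J^{-1/2}q_i\Xi\|\leq\|\Xi\|$. Hence $|\la\Xi,F\ra|\leq\|\Xi\|\,\|\nu_J^{1/2}F\|$ whenever $q_iF=F$.
\item[(b)] If $\Xi$ is symmetric in $J\cup\{i,j\}$, then $\|\nu_J^{-1}q_iq_j\Xi\|\leq\sqrt2\,\|\Xi\|$.
\item[(c)] $\|\nu_J^{1/2}F\|\leq(1+|J|)^{-1/2}\|F\|+\max_{l\in J}\|q_lF\|$ for every $F$.
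\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=|J|+1$. For (a) let $\mathcal N=\sum_{l\in J\cup\{i\}}q_l$. On the range of $q_i$ we have $\nu_J=\mathcal N/r$. By symmetry $q_i$ may be replaced by $\mathcal N/r$ in the expectation of $\nu_J^{-1}q_i$, which gives (a).

For (b) let $\mathcal N=\sum_{l\in J\cup\{i,j\}}q_l$. On the range of $q_iq_j$ we have $\mathcal N\geq2$ and $\nu_J=(\mathcal N-1)/r$. By symmetry $q_iq_j$ may be replaced by $\mathcal N(\mathcal N-1)/(r(r+1))$, and $\mathcal N/(\mathcal N-1)\leq2$. Part (c) is immediate.
\end{proof}

\subsection{The norms}

Fix a compact time interval $I=[t_0,t_1]$ and put $\lambda_0=|I|^{-1/2}$. We write $\|\cdot\|_I$ for the $L^2$ norm in time and space.

\begin{definition}
A \emph{weight} is a measurable function $a\geq0$ on $\R^3$ with $|\{a>\lambda\}|\leq\lambda^{-3}$ for all $\lambda\geq\lambda_0$. A \emph{channel} is one of the variables $y=x_i$ or $y=x_i-x_j$. Its particles are $i$, respectively $i$ and $j$. We put
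$$\|\Xi\|_y=\sup_{a\ \rm weight}\|a(y)\Xi\|,\qquad \|\Xi\|_{I,y}^2=\int_I\|\Xi^t\|_y^2\,dt .$$
For $\Xi\in C(I;L^2)$ and $G\in L^1(I;L^2)$ we put
$$\|\Xi\|_S=\max\Big\{\sup_{t\in I}\|\Xi^t\|,\ \max_y\|\Xi\|_{I,y}\Big\},\qquad
\|G\|_*=\sup_{\|\Xi\|_S\leq1}\int_I|\la\Xi^t,G^t\ra|\,dt .$$
\end{definition}

The constant $\lambda_0$ is a weight, and so is every $a\geq0$ with $\|a\|_3\leq1$. By Fatou's lemma the supremum in $\|\Xi\|_y$ may be restricted to a fixed countable set of bounded weights. Therefore $\|\Xi\|_{I,y}$ is the supremum of $\|a^t(y)\Xi^t\|_I$ over bounded, jointly measurable families of weights $a^t$.

Translates and reflections of weights are weights. So if $i$ is a particle of $F$ and $j$ is a particle of $G$, then
\begin{equation}\label{product}
\|F\otimes G\|_{x_i-x_j}\leq\|F\|_{x_i}\|G\|,\qquad\text{and hence}\qquad \|F\otimes G\|_S\leq\|F\|_S\|G\|_S .
\end{equation}
The norm $\|\cdot\|_S$ is invariant under permutations of the particles.

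\section{The Hartree equation with critical interaction}

Times range over $[0,T)$ with $T\leq\infty$. Let $A^t=A_0^t+A_1^t$. We assume that $-\Delta+A_0^t$ generates a strongly continuous unitary propagator $u(t,s)$, and that there are $C_0<\infty$ and $\tau_0\in(0,\infty]$ such that
\begin{equation}\label{disp}
\left.\begin{array}{r}\|g(x)\,u(t,s)\,g'(x)\|_{\rm op}\\[2pt]
\|g(x_1-x_2)\,\big(u(t,s)\otimes u(t,s)\big)\,g'(x_1-x_2)\|_{\rm op}\end{array}\right\}
\leq\frac{C_0\|g\|\,\|g'\|}{|t-s|^{3/2}}
\end{equation}
for $0<|t-s|\leq\tau_0$ and all bounded $g,g'\in L^2(\R^3)$.

For $A_0=0$ the explicit kernel gives \eqref{disp} with $\tau_0=\infty$. More generally, suppose that all spatial derivatives of $A_0$ exist and are jointly continuous, and that those of order at least two are bounded. Then \eqref{disp} holds on every compact time interval. Indeed, by \cite{fujiwara} and \cite[Lemma 2.2]{yajima}, for small $|t-s|$ the two propagators map $L^1$ to $L^\infty$ in the variable $x$, respectively $x_1-x_2$, with norm at most $C_0|t-s|^{-3/2}$. In the second case the functions take values in $L^2$ of the centre of mass. H\"older's inequality then gives \eqref{disp}.

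For singular potentials, a solution of \eqref{schroe} or \eqref{hartree} means the limit in $L^2$, locally uniformly in time, of the solutions for the cut off potentials $v1_{\{|v|\leq\ell\}}$ and $A_11_{\{|A_1|\leq\ell\}}$. The existence of these limits is part of the theorem.

\begin{theorem}\label{main}
There are $\eps>0$ and $C<\infty$, depending only on $C_0$, with the following property. Let $v$ and $A_1$ be measurable, and assume that for some $\Lambda\geq0$
\begin{equation}\label{small}
\lambda\,\big|\{|g|>\lambda\}\big|^{2/3}\leq\eps\qquad\text{for all }\lambda>0\text{ with }\lambda\geq\Lambda,
\end{equation}
for $g=v$ and for every $g=A_1^t$. Put $\tau=\min\{\tau_0,\eps/\Lambda\}\in(0,\infty]$. Then for every $N$, every normalized symmetric $\Psi_N^0\in L^2(\R^{3N})$ and every normalized $\phi^0\in L^2(\R^3)$, the solutions of \eqref{schroe} and \eqref{hartree} exist on $[0,T)$ and satisfy
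\begin{align}
\alpha(\Psi_N^t,\phi^t)&\leq C^{1+t/\tau}\Big(\alpha(\Psi_N^0,\phi^0)+\frac1N\Big),\label{resA}\\
\Tr\Big|\mu_1^{\Psi_N^t}-|\phi^t\ra\la\phi^t|\Big|&\leq C^{1+t/\tau}\Big(\Tr\Big|\mu_1^{\Psi_N^0}-|\phi^0\ra\la\phi^0|\Big|+\frac1N\Big).\label{resB}
\end{align}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $g\in L^{3/2}+L^\infty$ the left side of \eqref{small} tends to zero as $\lambda\to\infty$. So every such $v$ is allowed, whatever its size and sign. The part $A_1^t$ may for instance be the Coulomb field of moving nuclei.
\item If $A_0=0$ and $\Lambda=0$, then $\tau=\infty$ and both bounds are uniform in time. An example is $v=c|x|^{-2}$ with $(4\pi/3)^{2/3}|c|\leq\eps$. Applying the theorem twice, one gets uniform bounds also when the trap $A_0$ is switched off after a finite time.
\item The order $1/N$ cannot be improved even for bounded $v$, because the dynamics creates a number of excitations of order one; see \cite{LNS}.
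\end{enumerate}
\end{remark}

Until Section \ref{cutoff} we assume that $v$ and $A_1$ are bounded, and all equations are understood in Duhamel form. Constants $C$ depend only on $C_0$, and in particular not on $\eps$ or on the suprema of the potentials. We take $\eps$ small in terms of finitely many of these constants.

Fix $I$ with $|I|\leq\tau$. By \eqref{small}, $w=(|v|/\eps)^{1/2}$ and $(|A_1^t|/\eps)^{1/2}$ are weights. Averaging over translates of $w$ gives, for $\rho\in L^1$,
\begin{equation}\label{form}
\begin{split}
|\la\Xi,v_{ij}\Xi'\ra|&\leq\eps\|\Xi\|_{x_i-x_j}\|\Xi'\|_{x_i-x_j},\\
|\la\Xi,(v\star\rho)(x_i)\Xi'\ra|&\leq\eps\|\rho\|_1\|\Xi\|_{x_i}\|\Xi'\|_{x_i}.
\end{split}
\end{equation}
In particular $\|v_{ij}\Xi\|_*$ and $\|V_i\Xi\|_*$ are at most $\eps\|\Xi\|_S$.

For $n\leq N$ let $H_n$ be the Hamiltonian \eqref{schroe} for $n$ particles, \emph{still with coupling $1/N$}. Put $L_n=i\partial_t-H_n$.

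\begin{lemma}\label{strichartz}
If $1\leq n\leq N$ and $L_n\Xi=G\in L^1(I;L^2)$, then
$$\|\Xi\|_S\leq C\big(\|\Xi^{t_0}\|+\|G\|_*\big).$$
\end{lemma}

The lemma also applies with $v=0$. Absorbing the terms $V_i\Xi$ by \eqref{form}, we get the same bound for the operators $i\partial_t-h$ and $i\partial_t-h_1-h_2$. In particular $\|\phi\|_S\leq C$.

We now remove the particles one after the other. For $n<N$ define $\Psi_n^{t_0}$ recursively by $p_1\Psi_{n+1}^{t_0}=\phi^{t_0}\otimes\Psi_n^{t_0}$, and let $L_n\Psi_n=0$ on $I$. These functions are symmetric, $\|\Psi_n\|\leq1$ and $\|\Psi_n\|_S\leq C$. For $n\geq2$ put
$$R_n=\Psi_n-\phi\otimes\Psi_{n-1},\qquad D_n=\|R_n\|_S\leq C .$$
With $\alpha_0=\alpha(\Psi_N^{t_0},\phi^{t_0})$ we have
\begin{equation}\label{Rfacts}
q_1\Psi_n=q_1R_n,\qquad\|R_n^{t_0}\|=\|q_1\Psi_n^{t_0}\|\leq\sqrt{\alpha_0}.
\end{equation}

For a given $n\geq4$ we use the notation
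\begin{gather*}
\chi=\Psi_{n-1}(x_2,\dots,x_n),\qquad\eta=\Psi_{n-2}(x_3,\dots,x_n),\qquad\nu=\nu_{\{4,\dots,n\}},\\
W=\frac1N\sum_{j=2}^nv_{1j}-V_1,\qquad\kappa_n=D_{n-1}+D_{n-2}+\sqrt{\frac{N-n+3}{N}} .
\end{gather*}
Since $H_n=h_1+H_{n-1}+W$, we have $L_nR_n=W(\phi\otimes\chi)$. Since $(n-2)(N-n+3)\geq N$, Lemma \ref{count}(c) and \eqref{Rfacts} give
\begin{equation}\label{kappa}
\|q_2\chi\|,\ \|q_3\eta\|,\ \|\nu^{1/2}\chi\|,\ \|\nu^{1/2}\eta\|,\ (n-2)^{-1/2}\ \leq\ \kappa_n .
\end{equation}

For a one particle function $f$ with $\|f\|_S<\infty$ let $k(x_1,x_2)$ solve
\begin{equation}\label{keq}
(i\partial_t-h_1-h_2)k=(v_{12}-V_1)f\otimes\phi,\qquad k^{t_0}=0 .
\end{equation}
The source equals $q_2v_{12}(f\otimes\phi)$, and the flow of $h$ transports $q$. Together with Lemma \ref{strichartz} this gives
\begin{equation}\label{kfacts}
q_2k=k,\qquad\|k\|_S\leq C\eps\|f\|_S .
\end{equation}
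Let $F_j$ be $k\otimes\eta$ with $x_2$ and $x_j$ exchanged. The corrector and its error are
$$Z_f=\frac1N\sum_{j=2}^nF_j,\qquad G_f=W(f\otimes\chi)-L_nZ_f .$$

\begin{lemma}\label{corrector}
For $4\leq n\leq N$ we have $\|Z_f\|_S+\|G_f\|_*\leq C\eps\,\kappa_n\|f\|_S$.
\end{lemma}

We first deduce the theorem from the two lemmas.

\subsection{Proof of the Theorem for bounded potentials}

The case $N\leq3$ is trivial. Otherwise it suffices to prove both bounds with a constant $C$ on one interval $I$, with $t_0$ as initial time, and to iterate. Put $\delta^2=\alpha_0+1/N$.

\begin{proof}[Proof of \eqref{resA}]
We have $L_n(R_n-Z_\phi)=G_\phi$ and $Z_\phi^{t_0}=0$. The two lemmas and \eqref{Rfacts} give
$$D_n\leq C\sqrt{\alpha_0}+C\eps\Big(D_{n-1}+D_{n-2}+\sqrt{(N-n+3)/N}\Big),\qquad4\leq n\leq N .$$
Let $D=\max_{2\leq n\leq N}2^{n-N}D_n$. The terms $n=2,3$ are at most $C2^{-N}\leq C\delta$. Multiplying the last display by $2^{n-N}$, we find $D\leq C\delta+C\eps D$. Hence
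\begin{equation}\label{Dbound}
D_N+\kappa_N\leq C\delta .
\end{equation}
As $\alpha(\Psi_N^t,\phi^t)\leq D_N^2$ on $I$, this proves \eqref{resA}.
\end{proof}

\begin{proof}[Proof of \eqref{resB}]
Take $n=N$ and write $\Psi=\Psi_N$, $R=R_N$ and $\bar\beta=\sup_I\beta(\Psi,\phi)$. By Lemma \ref{trace} and \eqref{resA} it suffices to show
\begin{equation}\label{betagoal}
\bar\beta\leq\beta(\Psi^{t_0},\phi^{t_0})+C\eps\bar\beta+C\delta^2 .
\end{equation}

For a unit vector $f\perp\phi$ let $O=|\phi\ra\la f|$. Then $\beta(\Psi,\phi)$ is the supremum of $|\la\Psi,O_j\Psi\ra|$ over such $f$, for any $j$. Inserting $\Psi=\phi\otimes\chi+R$ we get
\begin{align}
\la\Psi,O_1\Psi\ra&=\la f\otimes\chi,\Psi\ra+\la R,O_1R\ra,\label{O1}\\
\la\Psi,O_2\Psi\ra&=\la\chi,O_2\chi\ra+\la O_2^*(\phi\otimes\chi),R\ra+\la R,O_2(\phi\otimes\chi)\ra+\la R,O_2R\ra .\nonumber
\end{align}
In the second line, the second term is at most $\|\nu^{1/2}\chi\|\,\|R\|$ by Lemma \ref{count}(a), because $R$ is symmetric in $x_2,\dots,x_N$. The third is at most $\|R\|\,\|q_2\chi\|$. So \eqref{kappa} and \eqref{Dbound} give
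\begin{equation}\label{betachi}
\beta(\chi,\phi)\leq\bar\beta+C\delta^2 .
\end{equation}

Now let $f$ solve $i\partial_tf=hf$, with $\|f\|=1$ and $f\perp\phi$. Both conditions are conserved, $f$ can be prescribed at any one time, and $\|f\|_S\leq C$. We have
\begin{equation}\label{deriv}
i\partial_t\la f\otimes\chi,\Psi\ra=\la f\otimes\chi,W(\phi\otimes\chi)\ra+\la W(f\otimes\chi),R\ra .
\end{equation}
The first term equals $\la f,(v\star\rho)\phi\ra$ with $\rho=\frac{N-1}N\rho_\chi-\|\chi\|^2|\phi|^2$, where $\rho_\chi$ is the density of $\mu_1^\chi$. By Lemma \ref{trace} and \eqref{betachi}, $\|\rho\|_1\leq2\bar\beta+C\delta^2$. By \eqref{form} the time integral of this term is at most $C\eps(\bar\beta+\delta^2)$.

In the second term we insert $W(f\otimes\chi)=G_f+L_NZ_f$ and integrate by parts in time:
$$\Big|\int_{t_0}^t\la W(f\otimes\chi),R\ra\Big|\leq\big(\|G_f\|_*+\|Z_f\|_S\big)D_N+\int_I|\la Z_f,W(\phi\otimes\chi)\ra| .$$
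The first summand is at most $C\delta^2$. By symmetry the last integrand is at most
$$\frac1N\big|\la k\otimes\eta,(v_{12}-2V_1)\phi\otimes\chi\ra\big|+\big|\la k\otimes\eta,(v_{13}-V_1)\phi\otimes q_2\chi\ra\big|,$$
where we used $q_2k=k$. The first part has integral at most $C/N$.

In the second part split $\eta=q_3\eta+p_3\eta$. Since $p_3(v_{13}-V_1)p_3=0$, the term with $p_3\eta$ equals
$$\la k\otimes\nu^{1/2}p_3\eta,\ (v_{13}-V_1)\,\phi\otimes\nu^{-1/2}q_3q_2\chi\ra .$$
Lemma \ref{count}(a), applied to $q_2\chi$, gives $\|\nu^{-1/2}q_3q_2\chi\|\leq\|q_2\chi\|$. By \eqref{product} and \eqref{form} the second part is therefore at most
$$2\eps\|k\|_{x_1}\|\phi\|_{x_1}\big(\|q_3\eta\|+\|\nu^{1/2}\eta\|\big)\|q_2\chi\| ,$$
and its integral is at most $C\delta^2$.

We integrate \eqref{deriv} and use \eqref{O1} at both ends. This gives \eqref{betagoal}.
\end{proof}

\subsection{Proof of Lemma \ref{strichartz}}

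For $M\subset\{1,\dots,n\}$ let $H_M$ arise from $H_n$ by keeping $A_1(x_j)$ only for $j\in M$, and $v_{ij}$ only for $i,j\in M$. Let $U_M$ be its propagator. We call a channel $y$ \emph{free} for $M$ if none of its particles lies in $M$. In that case $U_M=u_yU'$, where $u_y$ is the product of the propagators $u$ for the particles of $y$, and $U'$ is a unitary acting on the other particles.

\medskip\noindent\emph{Step 1: a retarded estimate.}
Let $y$ be free for $M$, let $y'$ be any channel, and let $a^t,b^t$ be bounded families of weights. Suppose that
\begin{equation}\label{Khyp}
\|a^t(y)U_M(t,t_0)\psi\|_I\leq K\|\psi\|,\qquad\|b^t(y')U_M(t,t_0)\psi\|_I\leq K\|\psi\|
\end{equation}
for all $\psi$. By unitarity $t_0$ may be replaced by any $s\in I$. Consider
$$B(F,G)=\iint_{s<t}\big\la a^t(y)F^t,\,U_M(t,s)\,b^s(y')G^s\big\ra\,ds\,dt .$$
We claim that
\begin{equation}\label{retarded}
|B(F,G)|\leq\|F\|_I\|G\|_I\cdot\begin{cases}C(K^{1/2}+K)&\text{if $y$ and $y'$ share a particle,}\\K^2&\text{otherwise.}\end{cases}
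\end{equation}

If they share no particle, then $a(y)u_y$ commutes with $U'b(y')$. The integrand equals $\la b^s(y')U'(s,t)F^t,\,a^t(y)u_y(t,s)G^s\ra$, and \eqref{retarded} follows from the Schwarz inequality and \eqref{Khyp}.

If they share a particle, then
\begin{equation}\label{dispN}
\|g(y)U_M(t,s)g'(y')\|_{\rm op}\leq C_0|t-s|^{-3/2}\|g\|\,\|g'\| .
\end{equation}
For $y'=\pm y$ this is \eqref{disp}. For $y=x_1-x_2$ and $y'=x_1-x_3$ we write
$$g(x_1-x_2)\,u_1u_2U'\,g'(x_1-x_3)=U'\,\big[g(x_1-x_2)\,u_1\,g'(x_1-x_3)\big]\,u_2$$
and apply the first line of \eqref{disp} for fixed $x_2,x_3$. If one of the channels is $x_1$, the same formula applies. Note that nothing is used about $U'$ except unitarity.

We now adapt the endpoint argument of Keel and Tao \cite{KT}. By the dual form of \eqref{Khyp}, the part of $B(F,G)$ with $t-s\leq\sigma$ is at most
$$\int_I\|b^sG^s\|\,K\Big(\int_{I\cap[s,s+\sigma]}\|F^t\|^2dt\Big)^{1/2}ds\leq K\sigma^{1/2}\|F\|_I\|bG\|_I .$$
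In the same way it is at most $K\sigma^{1/2}\|aF\|_I\|G\|_I$.

Let $\lambda_l=2^l\lambda_0$. Let $F_0$ be the restriction of $F$ to $\{a^t(y)\leq\lambda_0\}$, and for $l\geq1$ let $F_l$ be its restriction to $\{\lambda_{l-1}<a^t(y)\leq\lambda_l\}$. Decompose $G$ in the same way according to $b$. Taking $\sigma=|I|$ we get
$$|B(F_0,G)|+|B(F-F_0,G_0)|\leq2K\|F\|_I\|G\|_I .$$
For $l\geq1$ the function $a^t1_{\{\lambda_{l-1}<a^t\leq\lambda_l\}}$ has $L^2$ norm at most $C\lambda_l^{-1/2}$. Using \eqref{dispN} for $t-s>\sigma$, we obtain for $l,m\geq1$ and every $\sigma>0$
$$|B(F_l,G_m)|\leq\Big(K\sigma^{1/2}\min\{\lambda_l,\lambda_m\}+C\sigma^{-1/2}(\lambda_l\lambda_m)^{-1/2}\Big)\|F_l\|_I\|G_m\|_I .$$
For the best $\sigma$ the bracket is at most $CK^{1/2}2^{-|l-m|/4}$. The $F_l$ are mutually orthogonal, and so are the $G_m$. Summation gives \eqref{retarded}.

\medskip\noindent\emph{Step 2: free channels.}
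Take $y'=y$, $b=a$, and let $K$ be the best constant in \eqref{Khyp}. It is finite since $a$ is bounded. Because
$$\Big\|\int_IU_M(t_0,t)a^t(y)F^t\,dt\Big\|^2=2\operatorname{Re}B(F,F),$$
Step 1 gives $K^2\leq C(K^{1/2}+K)$. So there is $K_0$, depending only on $C_0$, such that $\|U_M(\cdot,t_0)\psi\|_{I,y}\leq K_0\|\psi\|$ whenever $y$ is free for $M$. Let $C_1$ be the larger of the two constants in \eqref{retarded} for $K=2K_0$. We require $8\eps C_1\leq1$.

\medskip\noindent\emph{Step 3: induction on $M$.}
Let $K_M$ be the best constant in
$$\max_y\|U_M(\cdot,t_0)\psi\|_{I,y}\leq K_M\|\psi\| .$$
We know $K_\emptyset\leq K_0$. Each $K_M$ is finite by Duhamel's formula, because the potentials are bounded. We show $K_M\leq2K_0$ by induction on $|M|$.

Given $y$, remove its particles from $M$ and call the result $M'$. Then $y$ is free for $M'$. The difference $H_M-H_{M'}$ consists of at most two terms $A_1(x_j)$ and at most $2N$ terms $v_{ij}/N$. It therefore has the form $\eps\sum_rc_r\theta_rb_r(y_r)^2$, with bounded weights $b_r$, functions $|\theta_r|\leq1$, and numbers $c_r\geq0$ with $\sum c_r\leq4$.

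Let $(i\partial_t-H_M)\Xi=b(y')F$, with a bounded family of weights $b$. If $K_{M'}\leq2K_0$, then Duhamel's formula with respect to $U_{M'}$ and Steps 1 and 2 give
\begin{equation}\label{boot}
\|\Xi\|_{I,y}\leq K_0\|\Xi^{t_0}\|+C_1\|F\|_I+4\eps C_1\max_{y''}\|\Xi\|_{I,y''} .
\end{equation}
Take $F=0$. If $M'\neq M$, the induction hypothesis yields \eqref{boot}. If $M'=M$, Step 2 yields it. Hence $K_M\leq K_0+K_M/2$, which completes the induction.

Now \eqref{boot} is available for $M=\{1,\dots,n\}$, every $y$ and every $F$. Its last term is finite, because the source lies in $L^1(I;L^2)$, and can be absorbed. We bound $\sup_t\|\Xi^t\|$ by the dual form of $K_M\leq2K_0$. Thus
\begin{equation}\label{inhom}
L_n\Xi=b(y')F\quad\Longrightarrow\quad\|\Xi\|_S\leq C\big(\|\Xi^{t_0}\|+\|F\|_I\big).
\end{equation}
The same proof works backwards in time from $t_1$.

\medskip\noindent\emph{Step 4: duality.}
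It remains to treat $L_n\Xi=G$ with $\Xi^{t_0}=0$. Testing with solutions of the homogeneous equation gives $\|\Xi^t\|\leq C\|G\|_*$. Next let $L_n\Theta=a(y)F$ with $\Theta^{t_1}=0$. By the backward form of \eqref{inhom},
$$\Big|\int_I\la F,a(y)\Xi\ra\Big|=\Big|\int_I\la\Theta,G\ra\Big|\leq C\|F\|_I\|G\|_* .$$
Taking the supremum over $F$ and $a$ proves the lemma.\qed

\subsection{Proof of Lemma \ref{corrector}}

\noindent\emph{The corrector.}
By \eqref{product}, $\|F_j\|_S\leq C\|k\|_S$. Fix a channel $y$. The at most two $F_j$ for which $j$ is a particle of $y$ contribute at most $C\|k\|_S/N$ to $\|Z_f\|_{I,y}$.

Let $J'$ be the set of the other indices in $\{2,\dots,n\}$, so that $|J'|\geq n-3$. Let $\bar F$ be the average of the $F_j$ over $J'$. Pick $i\in J'$ and put $J=J'\setminus\{i\}$. For a bounded weight $a=a(y)$ the function $a\bar F$ is symmetric in $J'$. Hence $\|a\bar F\|^2=\la a\bar F,aF_i\ra$. Since $q_iaF_i=aF_i$, Lemma \ref{count}(a) and (c) give
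$$\|a\bar F\|\leq(n-3)^{-1/2}\|aF_i\|+\|q_jaF_i\|,$$
where $j$ is any element of $J$. The last term is absent if $J$ is empty.

By \eqref{Rfacts}, $q_j\eta=q_jR'$, where $R'$ is $R_{n-2}$ with relabelled variables. As $q_j$ commutes with $a$, the last term is at most the $y$ norm of a relabelled $k\otimes R_{n-2}$. Thus
$$\|\bar F\|_{I,y}\leq\big(C(n-3)^{-1/2}+D_{n-2}\big)\|k\|_S\leq C\kappa_n\|k\|_S .$$
The same argument with $a=1$ bounds $\sup_t\|Z_f^t\|$. With \eqref{kfacts} we get $\|Z_f\|_S\leq C\eps\kappa_n\|f\|_S$.

\medskip\noindent\emph{The error.}
The function $G_f$ is symmetric in $x_2,\dots,x_n$. So it suffices to test it with functions $\Xi$ which have the same symmetry and satisfy $\|\Xi\|_S\leq1$. By \eqref{keq},
$$L_n(k\otimes\eta)=(v_{12}-V_1)f\otimes\phi\otimes\eta-\Big(\frac{v_{12}}N+\frac1N\sum_{j=3}^n(v_{1j}+v_{2j})-V_1-V_2\Big)k\otimes\eta .$$
Put $E_i=\la\Xi,(v_{i3}-V_i)\,k\otimes\eta\ra$ for $i=1,2$. Using the symmetry we find
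\begin{align*}
\la\Xi,G_f\ra={}&\frac{n-1}N\la\Xi,(v_{12}-V_1)f\otimes R_{n-1}\ra-\frac{N-n+1}N\la\Xi,V_1f\otimes\chi\ra\\
&+\frac{n-1}N\Big\la\Xi,\Big(\frac{v_{12}}N-\frac{N-n+2}N(V_1+V_2)\Big)k\otimes\eta\Big\ra\\
&+\frac{(n-1)(n-2)}{N^2}\,(E_1+E_2).
\end{align*}
By \eqref{product}, \eqref{form} and \eqref{kfacts}, the first two lines have $L^1(I)$ norm at most $C\eps\kappa_n\|f\|_S$. It remains to show
\begin{equation}\label{Egoal}
\int_I\big(|E_1|+|E_2|\big)\,dt\leq C\eps\kappa_n\|k\|_S .
\end{equation}
For this we may normalize $\|k\|_S=1$.

In $E_1$ the operators $q_2$ and $\nu$ commute with the potentials, so
$$E_1=\la\nu^{-1/2}q_2\Xi,\ (v_{13}-V_1)\,k\otimes\nu^{1/2}\eta\ra .$$
For $y=x_1-x_3$ and $y=x_1$ we apply Lemma \ref{count}(a) to $a(y)\Xi$ and get $\|\nu^{-1/2}q_2\Xi\|_y\leq\|\Xi\|_y$. Therefore
$$|E_1|\leq\eps\big(\|\Xi\|_{x_1-x_3}+\|\Xi\|_{x_1}\big)\|k\|_{x_1}\,\kappa_n ,$$
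which is as required.

In $E_2$ write $\eta=q_3\eta+\phi\otimes\zeta$, where $\zeta$ depends on $x_4,\dots,x_n$ and $\|\nu^{1/2}\zeta\|\leq\kappa_n$. Let $Y=k\otimes\phi$. Since $(v_{23}-V_2)Y=q_3v_{23}Y$, we have
\begin{equation}\label{three}
E_2=\la\Xi,(v_{23}-V_2)k\otimes q_3\eta\ra+\la p_2q_3\Xi,v_{23}Y\otimes\zeta\ra+\la q_2q_3\Xi,v_{23}Y\otimes\zeta\ra .
\end{equation}
Put $m=\|\phi\|_{x_1}+\|k\|_{x_2}$. Then $m\geq\lambda_0$ and $\int_Im^2\,dt\leq C$.

The first summand of \eqref{three} is at most $\eps(\|\Xi\|_{x_2-x_3}+\|\Xi\|_{x_2})m\kappa_n$. The second equals $\la p_2\nu^{-1/2}q_3\Xi,\,v_{23}Y\otimes\nu^{1/2}\zeta\ra$. Each side contains a factor $\phi$ in one of the variables $x_2,x_3$. By \eqref{product}, \eqref{form} and Lemma \ref{count}(a) it is at most $\eps m^2\kappa_n$. Both bounds are as required.

For the third summand we cut $v$ at a height which depends on the number of excited particles. Let $\rho$ be either $|\phi|^2$ or the density of $x_2$ in $k$. Then $\|\rho\|_1\leq1$. Also $\|\rho\|_3\leq m^2$, because nonnegative unit vectors of $L^3$ are weights. Hence $\|\rho\|_2\leq m^{3/2}$, and Young's inequality gives
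$$\|g(x_2-x_3)Y\|\leq m^{3/2}\|g\| .$$
As $w$ is a weight, for $\ell\geq\lambda_0$ we have
$$\int_{\{\lambda_0<w\leq\ell\}}w^4\leq4\ell,\qquad\int_{\{w>\ell\}}w^2\leq\frac3\ell .$$
Let $0<s\leq1$ and $\ell=m/s$, and write $w_{23}=w(x_2-x_3)$. It follows that
$$\|w_{23}^21_{\{w_{23}\leq\ell\}}Y\|\leq\lambda_0^2+2\ell^{1/2}m^{3/2}\leq3s^{-1/2}m^2,\qquad
\|w_{23}1_{\{w_{23}>\ell\}}Y\|\leq2s^{1/2}m .$$

Put $\Theta=q_2q_3\Xi$. Let $\Theta_s$ and $\zeta_s$ be the components of $\Theta$ and $\zeta$ in the eigenspace $\nu=s$. The operator $\nu$ does not act on $x_1,x_2,x_3$. So the last display and the Schwarz inequality give
\begin{align*}
|\la\Theta,v_{23}Y\otimes\zeta\ra|&\leq3\eps\sum_s\big(m^2s^{-1}\|\Theta_s\|+m\|w_{23}\Theta_s\|\big)\,s^{1/2}\|\zeta_s\|\\
&\leq3\eps\big(m^2\|\nu^{-1}\Theta\|+m\|w_{23}\Theta\|\big)\,\kappa_n .
\end{align*}
By Lemma \ref{count}(b), $\|\nu^{-1}\Theta\|\leq\sqrt2$. From $q_2q_3=1-p_2-p_3q_2$ and \eqref{product} we get $\|w_{23}\Theta\|\leq\|\Xi\|_{x_2-x_3}+2m$. Integrating over $I$ proves \eqref{Egoal}, and with it the lemma.\qed

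\subsection{Removing the cutoff}\label{cutoff}

The cut off potentials satisfy \eqref{small} with the same $\Lambda$, and both sides of \eqref{resA} and \eqref{resB} are continuous under $L^2$ convergence. So it remains to show that the cut off solutions converge on each interval $I$. We mark the cutoff by an index $(\ell)$. The cut off dynamics are unitary, respectively Lipschitz in the data uniformly in $\ell$ by the contraction below. Hence we may assume that the data at $t_0$ do not depend on $\ell$.

Fix $N$. For $m>\ell$ the difference $H_{(m)}-H_{(\ell)}$ is a finite sum of terms $c\,b\,\theta_{m\ell}\,b$. Here $c$ is a constant, $b$ is $w(x_i-x_j)$ or $(|A_1^t(x_j)|/\eps)^{1/2}$, and $|\theta_{m\ell}|\leq1$. Moreover $\theta_{m\ell}\to\theta_\ell$ pointwise as $m\to\infty$, and $\theta_\ell\to0$ pointwise as $\ell\to\infty$.

By Lemma \ref{strichartz} the functions $b\Psi_{(m)}$ are bounded in the norm $\|\cdot\|_I$. Along a subsequence we therefore have $\Psi_{(m)}\rightharpoonup\Psi$ and $b\Psi_{(m)}\rightharpoonup b\Psi$ in $L^2(I\times\R^{3N})$. Passing to the limit in Duhamel's formula gives
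$$\Psi^t-\Psi^t_{(\ell)}=-i\sum c\int_{t_0}^tU_{(\ell)}(t,s)\,b\,\theta_\ell\,b\Psi^s\,ds .$$
By the dual form of the homogeneous estimate, the right side has norm at most $C\sum c\|\theta_\ell b\Psi\|_I$. This tends to zero by dominated convergence.

The Hartree solution $\phi_{(\ell)}$ is the fixed point of
$$(\mathcal T_\ell f)^t=u(t,t_0)\phi^{t_0}-i\int_{t_0}^tu(t,s)\big(A_{1,(\ell)}^s+v_{(\ell)}\star|f^s|^2\big)f^s\,ds .$$
By \eqref{form} and Lemma \ref{strichartz}, used with $v=A_1=0$, these maps are contractions of a fixed ball in the norm $\|\cdot\|_S$, uniformly in $\ell$. For fixed $f$ in this ball and $m>\ell$, the Schwarz inequality gives
$$\|\mathcal T_mf-\mathcal T_\ell f\|_S\leq C\big\||A_1|^{1/2}1_{\{|A_1|>\ell\}}f\big\|_I+C\big\||v_{12}|^{1/2}1_{\{|v_{12}|>\ell\}}f\otimes f\big\|_I ,$$
which tends to zero as $\ell\to\infty$. Uniform contractions which converge pointwise have convergent fixed points. This completes the proof of Theorem \ref{main}.\qed

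\medskip
These are the usual solutions. For example, if $A=0$, then $v$ is form bounded with small relative bound. The resolvent identity and dominated convergence show that $H_{(\ell)}$ converges to the form sum $H_N$ in the strong resolvent sense, so that $\Psi_N^t=e^{-itH_N}\Psi_N^0$.

\subsection{The exponent $3/2$ is sharp}

For each $1\leq p<3/2$ there is $\gamma\in(2,3)$ with $|x|^{-\gamma}\in L^p+L^\infty$. For these potentials no bound which is independent of the data can hold, whatever its rate.

\begin{proposition}\label{sharp}
Let $A=0$ and $v=|x|^{-\gamma}$ with $2<\gamma<3$, and let $H_N$ be the form sum. For every $N\geq2$, $T>0$ and $\theta>0$ there are a normalized $\phi^0\in C_c^\infty(\R^3)$ and $t\in(0,T)$ such that
$$\alpha\big(e^{-itH_N}(\phi^0)^{\otimes N},f\big)\geq1-\theta\qquad\text{for all normalized }f .$$
\end{proposition}

\begin{proof}
Fix a normalized $\phi\in C_c^\infty$ and let $P=N^{-1}\sum_{i<j}v_{ij}$. The reduced density matrix of $e^{-isP}\phi^{\otimes N}$ has the kernel
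$$\phi(x)\overline{\phi(x')}\Big(\int e^{-is(v(x-z)-v(x'-z))/N}|\phi(z)|^2\,dz\Big)^{N-1}.$$
For $x\neq x'$ the phase is a nonconstant real analytic function of $z\in\R^3\setminus\{x,x'\}$. Its critical points form a null set, so its distribution under $|\phi|^2dz$ is absolutely continuous. By the Riemann--Lebesgue lemma and dominated convergence, the Hilbert--Schmidt norm of the kernel tends to zero as $s\to\infty$. Fix $s$ such that it is less than $\theta/2$.

Take $\phi^0=r^{-3/2}\phi(\cdot/r)$ and $t=sr^\gamma$. After a dilation the solution at time $t$ becomes
$$\exp\Big(-is\big(P-r^{\gamma-2}\textstyle\sum_j\Delta_j\big)\Big)\phi^{\otimes N}.$$
As $r\to0$ the generators converge to $P$ on smooth functions with compact support away from the sets $x_i=x_j$. These functions form a core for $P$. Hence the generators converge in the strong resolvent sense \cite[Corollary VIII.1.6]{kato}, and the unitary groups converge strongly. For small $r$ we thus have $t<T$ and $\|\mu_1^{\Psi_N^t}\|_{\rm op}\leq\theta$. Since $\alpha(\Psi_N^t,f)=1-\la f,\mu_1^{\Psi_N^t}f\ra$, the claim follows.
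\end{proof}

\end{document}
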